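\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Asymptotic independence of wind extremes in randomly forced Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The choice of a spatial model for extreme winds depends on whether they are asymptotically dependent or asymptotically independent. We address this question for the Navier--Stokes equations with Gaussian random forcing on a periodic domain, and establish for this model a form of the conjecture of Dawkins and Stephenson that turbulent flows lack asymptotic dependence. For stationary weak solutions in three dimensions with the standard energy bound, the tail correlation of wind speed, averaged over spatial lags, tends to zero as the threshold grows outside a set of levels of density zero. No smoothness or uniqueness of solutions is assumed, and an arbitrarily weak forcing of two wave vectors suffices. Hence asymptotic dependence fails at almost every lag, and wind speed has no continuous max-stable limit. For planar flows and finite-dimensional flow models we obtain an explicit decay rate for the maxima over any two disjoint compact space-time regions, such as daily maxima at two stations. The mechanism is a conflict between random forcing and light marginal tails. For independent additive Gaussian noise, the borderline is the exponential tail of the Laplace distribution.
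\end{abstract}
{\bf Keywords:} spatial extremes; asymptotic independence; tail correlation; threshold exceedances; stochastic Navier--Stokes equations; wind speed.

\section{Introduction}

Spatial extreme value analysis serves to extrapolate the joint behavior of an environmental process to levels that have not yet been recorded \citep{DPR12}. The outcome depends strongly on the extremal dependence class. Two variables are asymptotically dependent if the probability that one exceeds its $p$-quantile, given that the other does, has a positive limit as $p\uparrow1$. They are asymptotically independent if the limit is $0$. In the first case the area hit by an exceedance keeps its size at ever higher thresholds, and max-stable or Pareto processes are appropriate \citep{FdH14}. In the second case this area shrinks, and such models overstate joint risks.

For wind, both assumptions are in use. \citet{EMKS15} and \citet{OSF17} fit max-stable models. \citet{Opitz16} proposed Laplace random fields for Dutch wind gusts on the premise that asymptotic independence is to be expected for physical reasons, while noting that a finite sample can seldom settle the matter. \citet{DS18} found little evidence of asymptotic dependence in European windstorm footprints, and conjectured that its absence is a generic property of turbulent flows. Other models leave the class to be estimated \citep{HOT17,HW19,WT22}. The case against max-stable models made by \citet{HOW25} rests on empirical evidence as far as the dependence class is concerned.

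The class is known mathematically for models with an explicit probabilistic structure. These include Gaussian vectors \citep{Sibuya60}, light-tailed densities with smooth convex level sets \citep{BN10}, and random location or scale constructions \citep{KHG18,EOW19}. \citet{ZBEH23} treat linear transformations of exponential-tailed noise, which arise from linear stochastic differential equations, and \citet{AFFT24} treat observables of chaotic maps. These results do not reach the equations of fluid motion. The equations are nonlinear, their stationary distributions are unknown, and in three dimensions the available stationary solutions are only weak ones.

In the following, we determine the dependence class for the randomly forced Navier--Stokes equations, the usual mathematical model of sustained turbulence. To our knowledge, no such result was available in two or in three dimensions. Let $\lambda_n(h)$ be the conditional exceedance probability of wind speed at spatial lag $h$, for the threshold with exceedance probability $e^{-n}$. Theorem~\ref{th:3d} states that stationary three-dimensional flows on the torus $\T^3$ satisfy
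\begin{equation*}
\frac1N\int_0^N\int_{\T^3}\lambda_n(h)\dd h\dd n\rightarrow0,\qquad N\rightarrow\infty .
\end{equation*}
Consequently, at almost every lag the tail correlation coefficient is $0$ whenever it exists. The result holds for every viscosity under a mild nondegeneracy condition on the forcing, which cannot be dropped. Theorem~\ref{th:2d} concerns planar flows and finite-dimensional models, including spectral truncations in any dimension. It covers all pairs of sites as well as maxima over time periods and regions, and it gives a rate.

The mechanism is simple. When tails are light, the excess over a high threshold is small. Asymptotic dependence then requires the excesses at two sites to fall into a very short interval together. But the random forcing of the last moments moves them relative to each other by more than the length of this interval, and the flow has no time to compensate. To make this rigorous we resample one Gaussian coordinate of the forcing. The idea of isolating the last increment of the noise comes from the work of \citet{FP10} and \citet{DR14} on the existence of densities. In three dimensions the main difficulty is that a weak solution need not depend continuously on its forcing. We use the assumption of asymptotic dependence itself to bound the speed outside a tiny set. We then compare solutions in moving frames, a device used in regularity theory by \citet{Vasseur10}.

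Section~\ref{sec:evt} fixes notation for thresholds and tail dependence. Section~\ref{sec:prop} proves the resampling inequality, defines the flows and studies their response to a change of forcing. The two theorems on wind speeds are proved in Section~\ref{sec:wind}, and Section~\ref{sec:disc} discusses their scope.

\section{Extreme value theory}\label{sec:evt}

We write $\Pb$ for the standard Gaussian survival function. The letters $c,C$ denote positive constants that may change from line to line. The torus $\T^d=\R^d/(2\pi\mathbb Z)^d$ carries the Lebesgue measure normalized to mass $1$, and $|A|$ is the measure of a set $A$.

\subsection{Thresholds on the exponential scale}

The threshold of a random variable $X$ at the \emph{level} $n\in(0,\infty)$ is
\begin{equation*}
u(n)=\inf\{x:\pr(X>x)\le e^{-n}\},
\end{equation*}
so that $\pr(X>u(n))\le e^{-n}\le\pr(X\ge u(n))$. Thus $n$ is the logarithm of the return period. For a standard Laplace variable, $u(n)=n-\log2$ when $n\geq\log 2$. We say that $X$ has a \emph{Weibull tail} with shape $\gamma>0$ if $u(n)$ is a positive multiple of $n^{1/\gamma}$ for all large $n$.

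We need two elementary facts. First, for $\ell,x>0$,
\begin{equation}\label{eq:excess}
u(n+\ell)-u(n)<x\quad\Longrightarrow\quad\pr(X\ge u(n)+x)\le e^{-n-\ell}.
\end{equation}
Second, the integral of $u(n+\ell)-u(n)$ over $[n_0,n_1]$ equals $\int_{n_1}^{n_1+\ell}u-\int_{n_0}^{n_0+\ell}u$. Since $u$ is nondecreasing, Markov's inequality gives
\begin{equation}\label{eq:count}
\bigl|\{n\in[n_0,n_1]:u(n+\ell)-u(n)\ge x\}\bigr|\le\frac{\ell}{x}\,\bigl[u(n_1+\ell)-u(n_0)\bigr].
\end{equation}

\subsection{Tail dependence coefficients}

For variables $X_1,X_2$ with thresholds $u_1,u_2$, put
\begin{equation*}
\lambda_n(X_1,X_2)=\pr\bigl(X_2\ge u_2(n)\mid X_1\ge u_1(n)\bigr).
\end{equation*}
The \emph{tail correlation coefficient} is $\lambda=\lim_{n\to\infty}\lambda_n$, provided that the limit exists. It exists when $(X_1,X_2)$ is in a bivariate maximum domain of attraction. We do not wish to assume this for a turbulent flow, so we use the following notion.

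\begin{definition}[Asymptotic independence at almost all levels]
A set $I$ of levels has \emph{density zero} if $|I\cap(0,N]|=o(N)$. Two variables are \emph{asymptotically independent at almost all levels} if $\lambda_n\to0$ as $n\to\infty$ outside a set of density zero.
\end{definition}

Since $0\le\lambda_n\le1$, this is equivalent to $N^{-1}\int_0^N\lambda_n\dd n\to0$. It is also equivalent to $\{n:\lambda_n\ge\chi\}$ having density zero for every $\chi>0$. The property rules out asymptotic dependence, and it is ordinary asymptotic independence whenever $\lambda$ exists.

\section{Properties of exceedances of randomly forced fields}\label{sec:prop}

\subsection{Resampling a Gaussian variable}

The first proposition bounds joint exceedance probabilities by marginal ones. It applies when some Gaussian input increases one variable without increasing the other.

\begin{proposition}[Resampling inequality]\label{pr:res}
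Let $(X_1,X_2,Z)$ and $(X_1',X_2',Z')$ have the same distribution, with $Z$ standard Gaussian. Let $Z'$ be independent of the first vector and $Z$ be independent of the second. Suppose that, outside an event of probability at most $q$,
\begin{equation*}
\frac{X_1'-X_1}{Z'-Z}\le0,\qquad\frac{X_2'-X_2}{Z'-Z}\ge\sigma,
\end{equation*}
where $\sigma>0$ is a constant. Then, for all $x_1,x_2$ and all $z\ge0$,
\begin{equation*}
\pr(X_1\ge x_1,X_2\ge x_2)\le2\Pb(z)\,\pr(X_1\ge x_1)+\frac{\pr(X_2\ge x_2+\sigma z)+2q}{\Pb(2z)}.
\end{equation*}
\end{proposition}

\begin{proof}
Outside the exceptional event, $Z'\le z<Z$ implies $X_1'\ge X_1$. By the two independence assumptions,
\begin{equation*}
\tfrac12\,\pr(X_1\ge x_1,Z>z)\le\pr(X_1'\ge x_1,Z>z)+q=\Pb(z)\,\pr(X_1\ge x_1)+q .
\end{equation*}
Similarly, $Z\le z$ and $Z'>2z$ imply $X_2'\ge X_2+\sigma z$, so that
\begin{equation*}
\Pb(2z)\,\pr(X_2\ge x_2,Z\le z)\le\pr(X_2\ge x_2+\sigma z)+q .
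\end{equation*}
Add the two resulting bounds and use $\Pb(2z)\le1/2$.
\end{proof}

Before turning to flows, we show the mechanism in a static setting.

\begin{proposition}[Light tails and additive noise]\label{pr:static}
Let $X_i=Y_i+W_i$, $i=1,2$, where $(Y_1,Y_2)$ is arbitrary and $(W_1,W_2)$ is an independent Gaussian vector with nonsingular covariance matrix. If $\E\exp(\theta X_2)<\infty$ for every $\theta>0$, then $X_1$ and $X_2$ are asymptotically independent at almost all levels.
\end{proposition}

\begin{proof}
Write $W_2=\E(W_2\mid W_1)+\sigma Z$ and replace $Z$ by an independent copy. Proposition~\ref{pr:res} applies with $q=0$. The moment condition gives $u_2(n)=o(n)$. For fixed $z,\ell>0$, it follows from \eqref{eq:count} that $u_2(n+\ell)-u_2(n)<\sigma z$ outside a set of density zero. Where this inequality holds, \eqref{eq:excess} yields $\lambda_n\le2\Pb(z)+e^{-\ell}/\Pb(2z)$. This bound is as small as we wish if we choose first $z$ and then $\ell$ large.
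\end{proof}

The proposition is sharp in two respects. Take $W_1,W_2$ standard Gaussian and $Y_1=Y_2=Y$. If $Y$ is exponential, we obtain the factor model of \citet{KHG18}, which is asymptotically dependent. Tails of Laplace type are therefore the borderline. Next, let $Y$ take the values $y_j=2^j$, $j\geq1$, with probabilities proportional to $\exp(-y_j^{3/2})$. The proposition applies, but the event $\{Y=y_j\}$ dominates the exceedances of $y_j$. Hence $\pr(X_2\ge y_j\mid X_1\ge y_j)\to\pr(W_2\ge0\mid W_1\ge0)>0$, and exceptional levels do occur.

\subsection{Randomly forced flows}\label{sec:flows}

Let $d\in\{2,3\}$, and let $f,g_1,g_2,\ldots$ be divergence-free vector fields on $\T^d$ with mean zero and $\|f\|_{H^5}^2+\sum_j\|g_j\|_{H^5}^2<\infty$. With independent Brownian motions $\beta_j$, the accumulated forcing is
\begin{equation*}
G(t)=tf+W(t),\qquad W(t)=\sum_j\beta_j(t)g_j .
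\end{equation*}
By Sobolev embedding and Fernique's theorem, $\pr(\sup_{t\le1}\|G(t)\|_{C^3}>x)\le C\exp(-cx^2)$. The Navier--Stokes equations for the velocity $v(t,s)$ with viscosity $\nu>0$ are
\begin{equation}\label{eq:ns}
\partial_t(v-G)=\nu\Delta v-P\Div(v\otimes v),\qquad\Div v=0 .
\end{equation}
Here $P$ is the orthogonal projection onto divergence-free fields, which eliminates the pressure. Given any continuous path $G$ of divergence-free $C^3$ fields, a \emph{weak solution} is a weakly continuous path in $L^2$ that satisfies \eqref{eq:ns} in the sense of distributions. We write $\|\cdot\|_p$ for the norm of $L^p(\T^d)$ and always use jointly measurable versions.

\begin{definition}[Stationary flow]\label{def:flow}
A \emph{flow} is a process $v(t)$, $t\ge0$, with spatial mean zero whose paths are weak solutions of \eqref{eq:ns}, adapted to a filtration with respect to which $(\beta_j)$ is a family of independent Brownian motions. For $d=3$, it is a \emph{stationary flow} if the distribution of $v(t)$ does not depend on $t$ and if, for some $c>0$,
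\begin{equation}\label{eq:energy}
\E\exp(c\mathcal E)<\infty,\qquad\mathcal E=\sup_{0\le t\le1}\|v(t)\|_2^2+\int_0^1\|\nabla v(t)\|_2^2\dd t .
\end{equation}
\end{definition}

Stationary flows exist for all $\nu$, $f$ and $g_j$. Indeed, \citet{FG95} construct stationary weak solutions as limits in law of stationary Galerkin approximations, and \eqref{eq:energy} is the standard energy bound for them. To recall why, note that for the approximations It\^o's formula gives $\mathrm d\|v\|_2^2+\nu\|\nabla v\|_2^2\dd t\le C\dd t+\mathrm d\mathcal M$. Here $\mathcal M$ is a martingale with $\mathrm d\langle\mathcal M\rangle\le C\|v\|_2^2\dd t$, and $C$ does not depend on the truncation. Since $\|v\|_2\le\|\nabla v\|_2$, this bounds the stationary mean of $\exp(c\|v\|_2^2)$ for small $c$. The exponential martingale inequality then gives \eqref{eq:energy}, which passes to the limit by lower semicontinuity.

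\begin{definition}[Separation]
The forcing \emph{separates} the sites $s,s'$ if the Gaussian vector $(W(1,s),W(1,s'))$ has a nonsingular covariance matrix. A lag $h$ is \emph{separated} if $s$ and $s+h$ are separated for every $s$.
\end{definition}

The separated lags form an open set. The condition is mild, as the following calculation shows. Call a wave vector $k\in\mathbb Z^d\setminus\{0\}$ \emph{excited} if the span of the $g_j$ contains $a\cos(k\cdot s)$ and $a\sin(k\cdot s)$ for all $a\perp k$. If $(x,x')$ lies in the kernel of the covariance matrix at lag $h$, then $a\cdot x+e^{ik\cdot h}a\cdot x'=0$ for such $k$ and $a$. When $k\cdot h\notin\pi\mathbb Z$, this forces $x$ and $x'$ to be multiples of $k$. Hence \emph{two nonparallel excited wave vectors separate almost every lag}. If $2k$ is excited too, it suffices that $k\cdot h\notin2\pi\mathbb Z$. So every $h\neq0$ is separated when all $k$ with $\max_i|k_i|\le2$ are excited.

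A \emph{direction} is a finite sum $g=\sum_j\alpha_jg_j$ with $\sum_j\alpha_j^2=1$. If $s,s'$ are separated, the vectors $(g_j(s),g_j(s'))$ span $\R^{2d}$. For any unit vectors $\bm e,\bm e'$ there is then a direction with $\bm e\cdot g(s)>0>\bm e'\cdot g(s')$. By compactness, every compact set of separated pairs admits a finite set $\mathcal G$ of directions and a constant $c_0>0$ with the following property. For each pair $(s,s')$ in the set and all unit vectors $\bm e,\bm e'$,
\begin{equation}\label{eq:sep}
\bm e\cdot g(s)\ge3c_0\quad\text{and}\quad\bm e'\cdot g(s')\le-3c_0\qquad\text{for some }g\in\mathcal G .
\end{equation}

We now describe how to \emph{resample} a flow in a direction $g=\sum_j\alpha_jg_j$ on a time window $[t_0,t_0+\delta]$. The variable
\begin{equation*}
Z=\delta^{-1/2}\sum_j\alpha_j\bigl[\beta_j(t_0+\delta)-\beta_j(t_0)\bigr]
\end{equation*}
is standard Gaussian. On the window, it is uncorrelated with the Gaussian process $G(t)-G(t_0)-\delta^{-1/2}(t-t_0)Zg$. Let $R$ consist of this process and of the path of $(v,G)$ up to time $t_0$. Then $Z$ is independent of $R$. Restrict $(v,G)$ to $[0,t_0+\delta]$ and, on an enlarged probability space, let $(v',G',Z')$ be a conditionally independent copy of $(v,G,Z)$ given $R$. The two triples have the same distribution, $Z'$ is independent of $(v,G,Z)$, and $Z$ is independent of $(v',G',Z')$. Moreover, $v'=v$ up to time $t_0$, and on the window
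\begin{equation}\label{eq:resample}
G'(t)-G(t)=\eps\,\frac{t-t_0}{\delta}\,g,\qquad\eps=\sqrt\delta\,(Z'-Z).
\end{equation}
This construction does not require uniqueness of solutions.

\subsection{Response of three-dimensional flows}

We would like to say that $v'-v$ is close to $\eps g$ at the end of the window. Speeds will be of order $\delta^{-1/2}$, so velocity gradients may be of order $\delta^{-1}$. The perturbation displaces the fluid by about $\eps\delta$, and this alone can change the velocity at a fixed site by an amount of order $\eps$. The next proposition shows that the approximation is valid once this displacement is taken into account.

\begin{proposition}[Response in a moving frame]\label{pr:3d}
Let $d=3$, and fix a direction $g$ and a constant $K\ge1$. There are $\delta_0\in(0,1]$ and $C$, depending only on $\nu,g,K$, such that the following holds for $0<\delta\le\delta_0$, $|\eps|\le K$ and $U=K\delta^{-1/2}$. Let $v,v'$ be weak solutions on $[0,\delta]$ with $v(0)=v'(0)$. Let their forcings be $G$ and $G'(t)=G(t)+\eps(t/\delta)g$, where $G(0)=0$ and $\sup_t\|G'(t)\|_{C^3}\le U$. Put
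\begin{equation*}
\psi(t)=\int_{\T^3}\bigl[|v|^2\,1(|v|>U)+|v'|^2\,1(|v'|>U)\bigr](t,s)\dd s,\qquad D=\int_0^\delta\frac{\psi(t)}{\sqrt{\delta-t}}\dd t .
\end{equation*}
Then $s\mapsto s+\eps\delta g(s)/2$ is a diffeomorphism of $\T^3$ with Jacobian in $[1/2,2]$, and
\begin{equation}\label{eq:resp3d}
\int_{\T^3}\bigl|v'\bigl(\delta,s+\eps\delta g(s)/2\bigr)-v(\delta,s)-\eps g(s)\bigr|\dd s\le C\bigl(\delta^{1/4}|\eps|+D\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $a(t)=\eps t/\delta$ and $b(t)=\eps t^2/(2\delta)$, so that $b'=a$ and $|b|\le K\delta$. For $\delta_0$ small, all the maps $s\mapsto s+b(t)g(s)$ are diffeomorphisms with Jacobian in $[1/2,2]$.

Fix a vector $\xi\in\R^3$ with $|\xi|\le\|g\|_\infty$ and make the Galilean change of frame
\begin{align*}
\tilde v(t,x)&=v'(t,x+b(t)\xi)-a(t)\xi,\\
\tilde G(t,x)&=G'(t,x+b(t)\xi)-a(t)\xi-\int_0^ta(\tau)\,\xi\cdot\nabla G'(\tau,x+b(\tau)\xi)\dd\tau .
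\end{align*}
The derivative $\partial_t(\tilde v-\tilde G)$ equals $\nu\Delta v'-P\Div(v'\otimes v')+a\,\xi\cdot\nabla v'$, evaluated at $x+b\xi$. This is $\nu\Delta\tilde v-P\Div(\tilde v\otimes\tilde v)$. So $\tilde v$ is a weak solution with forcing $\tilde G$ and initial value $v(0)$. The difference $H=\tilde G-G$ satisfies
\begin{equation}\label{eq:H}
\|H(t)-a(t)(g-\xi)\|_{C^2}\le C|\eps|\delta U\le C|\eps|\delta^{1/2}.
\end{equation}
Duhamel's formula, applied to each Fourier coefficient, gives the following identity in $L^1(\T^3)$:
\begin{equation}\label{eq:duhamel}
\tilde v(t)-v(t)=H(t)+\nu\int_0^te^{\nu(t-\tau)\Delta}\Delta H(\tau)\dd\tau-\int_0^tO_{t-\tau}*(\tilde v\otimes\tilde v-v\otimes v)(\tau)\dd\tau .
\end{equation}
Here the convolution is over $\R^3$, and $O_t$ is the kernel of $e^{\nu t\Delta}P\Div$. It obeys the classical bound $|O_t(y)|\le C(\sqrt t+|y|)^{-4}$; see \citet[Section~3]{KNSS09}.

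We use \eqref{eq:duhamel} with $\xi=g(s)$ at the point $x=s+y$, $y\in\R^3$, and integrate over $s$. To this end define
\begin{equation*}
\varphi(t,y)=\int_{\T^3}\bigl|v'\bigl(t,s+y+b(t)g(s)\bigr)-a(t)g(s)-v(t,s+y)\bigr|\dd s,\qquad\varpi(y)=(\delta^{1/2}+|y|)^{1/2}.
\end{equation*}
The function $\varphi$ is bounded. It is continuous in $y$ because translations are continuous in $L^1$. We have $|g(s+y)-g(s)|\le C|y|^{1/2}$ and $\|\Delta H\|_\infty\le C|\eps|$. By \eqref{eq:H}, the first two terms on the right of \eqref{eq:duhamel} are therefore at most $C|\eps|\varpi(y)$. For the third term, distinguish whether or not $\max(|v|,|v'|)\le U$, where $v'$ is evaluated at the shifted point. Since $|a\xi|\le CU$, this gives
\begin{equation*}
|\tilde v\otimes\tilde v-v\otimes v|\le CU|\tilde v-v|+C|v|^2\,1(|v|>U)+C|v'|^2\,1(|v'|>U).
\end{equation*}
By Fubini's theorem and the bound on the Jacobians, for each $t$ and almost every $y$,
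\begin{equation*}
\varphi(t,y)\le C|\eps|\varpi(y)+C\int_0^t\int_{\R^3}|O_{t-\tau}(y')|\,\bigl[U\varphi(\tau,y-y')+\psi(\tau)\bigr]\dd y'\dd\tau .
\end{equation*}
The weight satisfies $\varpi\ge\delta^{1/4}$ and $\varpi(y-y')\le\varpi(y)(1+\delta^{-1/2}|y'|)^{1/2}$. The kernel bound gives
\begin{equation*}
\int_{\R^3}|O_t(y')|\,(1+\delta^{-1/2}|y'|)^{1/2}\dd y'\le Ct^{-1/2},\qquad0<t\le\delta .
\end{equation*}
Hence the bounded function $m(t)=\sup_y\varphi(t,y)/\varpi(y)$ satisfies
\begin{equation*}
m(t)\le C|\eps|+C\int_0^t(t-\tau)^{-1/2}\bigl[\delta^{-1/2}m(\tau)+\delta^{-1/4}\psi(\tau)\bigr]\dd\tau .
\end{equation*}
We iterate this inequality. The $j$-fold convolution of $t^{-1/2}$ is $\pi^{j/2}t^{j/2-1}/\Gamma(j/2)$, and $t\le\delta$. The resulting series therefore converges with a bound that does not depend on $\delta$, and $m(\delta)\le C(|\eps|+\delta^{-1/4}D)$. The left side of \eqref{eq:resp3d} is $\varphi(\delta,0)\le\delta^{1/4}m(\delta)$.
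\end{proof}

\subsection{Response of planar flows and finite-dimensional models}

In the following two cases the response can be controlled uniformly in space and on longer windows.

\begin{definition}[Regular model]
A \emph{regular model} on a domain $S$ is one of the following, together with a norm $\|\cdot\|_*$.
\begin{enumerate}
\item A flow on $S=\T^2$ with $v(0)\in H^3$. Here $\|v\|_*=\|\curl v\|_4$.
\item An adapted solution of $\partial_t(v-G)=Q(v,v)+\Lambda v$ in a finite-dimensional space of continuous $\R^d$-valued functions on a compact metric space $S$ with at least two points, where $d\ge1$. The space contains $f$ and the finitely many $g_j$, and it carries an inner product with norm $\|\cdot\|_*$. The map $Q$ is bilinear with $\langle Q(v,v),v\rangle=0$, and $\Lambda$ is linear with $\langle\Lambda v,v\rangle\le-\nu\|v\|_*^2$.
\end{enumerate}
We require either that $\E\exp(c\|v(0)\|_*^2)<\infty$ for some $c>0$, or that the distribution of $v(t)$ does not depend on $t$.
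\end{definition}

In the planar case the solution is unique, with paths in $C([0,T];H^3)\cap L^2(0,T;H^4)$ for every $T$; see \citet[Chapter~2]{KS12}. The second case includes Galerkin truncations of the Navier--Stokes equations in any dimension, with or without a Coriolis force, and the Lorenz-96 model. Separation and resampling are defined as in Section~\ref{sec:flows}.

\begin{proposition}[Tails and response of regular models]\label{pr:2d}
\leavevmode
\begin{enumerate}
\item For each $T>0$ there are $c,C$ with $\pr(\sup_{t\le T}\|v(t)\|_*>x)\le C\exp(-cx^2)$ for all $x>0$.
\item For each direction $g$ and each $c_0>0$ there is $\theta\in(0,1]$ with the following property. Let $U\ge1$ and $0<\delta\le\theta U^{-3/2}$. Let $v,v'$ be solutions on $[0,\delta]$ with $v(0)=v'(0)$, with $G'(t)-G(t)=\eps(t/\delta)g$, and with $\|v(t)\|_*,\|v'(t)\|_*\le U$. Then
\begin{equation*}
\|v'(t)-v(t)-\eps(t/\delta)g\|_\infty\le c_0|\eps|\,t/\delta,\qquad0\le t\le\delta .
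\end{equation*}
\end{enumerate}
\end{proposition}

\begin{proof}
1.) In the planar case put $\omega=\curl v$. Transport by $v$ preserves $\int\omega^4$, so It\^o's formula gives
\begin{equation*}
\mathrm d\|\omega\|_4^4=\int\Bigl[-12\nu\omega^2|\nabla\omega|^2+4\omega^3\curl f+6\omega^2\sum_j(\curl g_j)^2\Bigr]\dd s\dd t+4\sum_j\int\omega^3\curl g_j\dd s\dd\beta_j .
\end{equation*}
Since $\omega$ has mean zero, $\|\omega\|_4^4\le\iint|\omega(s)-\omega(s')|^4\dd s\dd s'$. The inequality $|x-y|^2\le2\bigl|x|x|-y|y|\bigr|$ and the Poincar\'e inequality for $\omega|\omega|$ then give $\|\omega\|_4^4\le C\int\omega^2|\nabla\omega|^2$. By H\"older's inequality and the concavity of the fourth root, $Y=(1+\|v\|_*^4)^{1/4}$ satisfies
\begin{equation*}
\mathrm dY\le(C-cY)\dd t+\mathrm d\mathcal M,\qquad\mathrm d\langle\mathcal M\rangle\le C\dd t,
\end{equation*}
for a continuous martingale $\mathcal M$ starting at $0$. In the finite-dimensional case the same inequality follows directly from the assumptions on $Q$ and $\Lambda$. Thus $Y(t)\le Y(0)+Ct+\mathcal M(t)$, which proves the claim when $Y(0)$ has a Gaussian tail bound. In the stationary case we use
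\begin{equation*}
Y(t)\le e^{-ct}Y(0)+C+\int_0^te^{-c(t-\tau)}\dd\mathcal M(\tau).
\end{equation*}
The last term has a Gaussian tail bound uniformly in $t$. Letting $t\to\infty$ shows that $Y(0)$ has one too.

2.) It suffices to treat $t=\delta$, since we may then replace $(\delta,\eps)$ by $(t,\eps t/\delta)$. Put $a(t)=\eps t/\delta$, $w=v'-v$, $r=w-ag$ and $m=|\eps|+\sup_{t\le\delta}\|w(t)\|_\infty$. We will show that
\begin{equation}\label{eq:boot}
\sup_{t\le\delta}\|r(t)\|_\infty\le C\theta^{1/3}m .
\end{equation}
As $m\le C|\eps|+\sup_t\|r(t)\|_\infty$, the claim then follows for small $\theta$.

In the finite-dimensional case, $\partial_tr=Q(w,v')+Q(v,w)+\Lambda w$. Hence $\|r\|_\infty\le C\delta Um\le C\theta m$, which gives \eqref{eq:boot}. In the planar case,
\begin{equation*}
\partial_tr+P(v'\cdot\nabla r)-\nu\Delta r=\nu a\Delta g-P(w\cdot\nabla v+a\,v'\cdot\nabla g).
\end{equation*}
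The right side has $L^2$ norm at most $CUm$. Testing with $r$ gives $\|r(t)\|_2\le C\delta Um$. Next, $\zeta=\curl w$ solves
\begin{equation*}
\partial_t\zeta+v'\cdot\nabla\zeta-\nu\Delta\zeta=-\Div(\omega w)+(\eps/\delta)\curl g,\qquad\zeta(0)=0 .
\end{equation*}
Test with $\zeta^3$ and use $3\int\zeta^2\omega\,w\cdot\nabla\zeta\le3\nu\int\zeta^2|\nabla\zeta|^2+Cm^2U^2\|\zeta\|_4^2$. For $y=\sup_t\|\zeta(t)\|_4$ this yields $y^4\le C\delta m^2U^2y^2+Cmy^3$. Hence $y\le Cm(1+\sqrt\delta\,U)$. The same bound holds for $\|\nabla r\|_4\le C\|\curl r\|_4$. Since $r$ has mean zero, the Gagliardo--Nirenberg inequality gives
\begin{equation*}
\|r\|_\infty\le C\|r\|_2^{1/3}\|\nabla r\|_4^{2/3}\le Cm(\delta U)^{1/3}(1+\sqrt\delta\,U)^{2/3}.
\end{equation*}
Finally, $\delta U\le\theta U^{-1/2}$ and $1+\sqrt\delta\,U\le2U^{1/4}$, which proves \eqref{eq:boot}.
\end{proof}

\section{Application to wind speeds}\label{sec:wind}

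\subsection{Three-dimensional turbulence}

A weak solution is defined only almost everywhere in space. We therefore observe a stationary flow from an independent origin $V$, uniform on $\T^3$, and define its \emph{wind speed field} by
\begin{equation*}
X(s)=|v(1,s+V)|,\qquad s\in\T^3 .
\end{equation*}
For homogeneous turbulence, the random shift does not change the distribution of the velocity field. In general it amounts to pooling all sites. Let $u(n)$ be the thresholds of $X(0)$, and write $\lambda_n(h)=\lambda_n(X(0),X(h))$. In terms of the exceedance set $A_n=\{s:|v(1,s)|\ge u(n)\}$, Fubini's theorem gives
\begin{equation*}
\overline\lambda_n:=\int_{\T^3}\lambda_n(h)\dd h=\frac{\E|A_n|^2}{\E|A_n|},\qquad\E|A_n|=\pr(X(0)\ge u(n))\ge e^{-n}.
\end{equation*}
Thus $\overline\lambda_n$ is the expected fraction of the domain above the threshold, given an exceedance at one site.

\begin{theorem}[No asymptotic dependence in three dimensions]\label{th:3d}
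Suppose that almost every lag is separated. Then, for every stationary flow on $\T^3$,
\begin{equation*}
\frac1N\int_0^N\overline\lambda_n\dd n\rightarrow0,\qquad N\rightarrow\infty .
\end{equation*}
In particular, for almost every $h$ we have $\liminf_{n\to\infty}\lambda_n(h)=0$, so that the tail correlation coefficient of $X(0)$ and $X(h)$ is $0$ if it exists. If $X(0)$ has a Weibull tail, of any shape, then $\overline\lambda_n\to0$ along all levels.
\end{theorem}

\begin{proof}
Fix $\chi\in(0,1)$ and call a level $n\ge1$ \emph{dependent} if $\overline\lambda_n\ge\chi$. We must show that the dependent levels have density zero.

\emph{Step 1: dependent levels have large exceedance sets and low thresholds.} Choose a compact set of separated lags with measure at least $1-\chi/2$. Let $\mathcal G$ and $c_0$ satisfy \eqref{eq:sep} for all pairs $(s,s+h)$ with $h$ in this set. Let $\bm e(s)=v(1,s)/|v(1,s)|$, with a fixed unit vector in its place where $v(1,s)=0$. Put
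\begin{equation*}
A_n^\pm(g)=\{s\in A_n:\pm\,\bm e(s)\cdot g(s)\ge3c_0\}.
\end{equation*}
The pairs in $A_n\times A_n$ whose lag lies outside the compact set have measure at most $(\chi/2)|A_n|$. By \eqref{eq:sep},
\begin{equation*}
|A_n|^2\le\frac\chi2|A_n|+\sum_{g\in\mathcal G}|A_n^+(g)|\,|A_n^-(g)| .
\end{equation*}
Let $\alpha=\chi/(4\,\mathrm{card}\,\mathcal G)$, and let $F_n(g)$ be the event that both sets $A_n^\pm(g)$ have measure at least $\alpha$. Each product in the sum is at most $\alpha|A_n|+1(F_n(g))$. Taking expectations at a dependent level gives $\sum_g\pr(F_n(g))\ge(\chi/4)\,\E|A_n|$. Hence
\begin{equation}\label{eq:F}
\pr(F_n(g))\ge\alpha e^{-n}\qquad\text{for some }g\in\mathcal G .
\end{equation}
On $F_n(g)$ we have $\mathcal E\ge\alpha u(n)^2$. So \eqref{eq:energy} gives $\alpha e^{-n}\le C\exp(-c\alpha u(n)^2)$, and there is $M\ge1$ such that
\begin{equation}\label{eq:low}
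u(n)\le M\sqrt n\qquad\text{at every dependent level }n .
\end{equation}
We enlarge $M$ so that, for all large $N$,
\begin{equation}\label{eq:M}
\pr(\mathcal E>M^2N)+\pr\Bigl(\sup_{t\le1}\|G(t)\|_{C^3}>M\sqrt N\Bigr)+2\Pb(M\sqrt N)\le e^{-N}.
\end{equation}

\emph{Step 2: thresholds grow quickly at dependent levels.} Define $\ell>0$ by $e^{-\ell}=\alpha^2\Pb(1)/8$, and fix any $L\ge1$. We claim that, for all sufficiently large $N$ with $u(N)\le M\sqrt N$, every dependent level $n\le N-20\log N$ satisfies
\begin{equation}\label{eq:jump}
u(n+\ell)-u(n)\ge c_0\sqrt{L/N}.
\end{equation}
The constants $\ell$, $c_0$ and $M$ do not depend on $L$. Within this step, $C$ may depend on $L$ but not on $n$ or $N$.

Put $\delta=L/N$, $K=2M\sqrt L$ and $U=K\delta^{-1/2}=2M\sqrt N$. Resample the flow on $[1-\delta,1]$ in the direction $g$ from \eqref{eq:F}. Let $\mu$ be the measure of $\{(t,s)\in[0,1]\times\T^3:|v(t,s)|>U\}$. Stationarity and $U\ge u(N)$ give $\E\mu\le e^{-N}$. Let $\Omega_0$ be the event that the bounds
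\begin{equation*}
\mu\le N^{-15},\qquad\mathcal E\le M^2N,\qquad\sup_{t\le1}\|G(t)\|_{C^3}\le M\sqrt N,\qquad|Z|\le M\sqrt N
\end{equation*}
hold for both the flow and its copy. By Markov's inequality and \eqref{eq:M},
\begin{equation*}
1-\pr(\Omega_0)\le2(N^{15}+1)e^{-N}\le N^{-4}e^{-n}.
\end{equation*}

On $\Omega_0$ we have $|\eps|\le K$ and $\|G'(t)-G'(1-\delta)\|_{C^3}\le U$. By \eqref{eq:resample}, Proposition~\ref{pr:3d} applies on the window. To estimate $D$, use the interpolation inequality $\int|v|^{10/3}\le C\|v\|_2^{4/3}\|\nabla v\|_2^2$ and H\"older's inequality. They give
\begin{equation*}
\int_0^1\!\int_{\T^3}|v|^2\,1(|v|>U)\dd s\dd t\le\mu^{2/5}\Bigl(\int_0^1\!\int_{\T^3}|v|^{10/3}\dd s\dd t\Bigr)^{3/5}\le C\mu^{2/5}\mathcal E\le CN^{-5},
\end{equation*}
and the same for $v'$. Thus $\int\psi\le CN^{-5}$, while $\psi\le2M^2N$. Split the integral defining $D$ at distance $N^{-6}$ from the end of the window. This gives $D\le CN^{-2}$ on $\Omega_0$.

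Let $\varsigma=+1$ if $Z\le0$ and $\varsigma=-1$ otherwise. Given $(v,Z)$, the event $\{\varsigma Z'\ge1\}$ has probability $\Pb(1)$. By \eqref{eq:F}, the event $\Omega_1=F_n(g)\cap\{\varsigma Z'\ge1\}\cap\Omega_0$ therefore satisfies
\begin{equation*}
\pr(\Omega_1)\ge\bigl(\alpha\Pb(1)-N^{-4}\bigr)e^{-n}>\tfrac12\,\alpha\Pb(1)\,e^{-n}.
\end{equation*}
On $\Omega_1$ we have $\varsigma\eps=|\eps|\ge\sqrt\delta$, and hence $D\le C\delta^{1/4}|\eps|$. So the integrand in \eqref{eq:resp3d} is at most $c_0|\eps|$ outside a set of measure $C\delta^{1/4}$. For large $N$ this measure is below $\alpha/2$. At the remaining sites $s\in A_n^\varsigma(g)$,
\begin{equation*}
\bigl|v'\bigl(1,s+\eps\delta g(s)/2\bigr)\bigr|\ge\bm e(s)\cdot v(1,s)+\eps\,\bm e(s)\cdot g(s)-c_0|\eps|\ge u(n)+c_0\sqrt\delta .
\end{equation*}
These sites have measure at least $\alpha/2$, and their image under $s\mapsto s+\eps\delta g(s)/2$ has measure at least $\alpha/4$. Since $v'(1)$ is distributed as $v(1)$,
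\begin{equation*}
\pr\bigl(X(0)\ge u(n)+c_0\sqrt\delta\bigr)\ge\frac\alpha4\,\pr(\Omega_1)>e^{-n-\ell}.
\end{equation*}
By \eqref{eq:excess}, this proves \eqref{eq:jump}.

\emph{Step 3: counting dependent levels.} Let $I$ be the set of dependent levels. There is nothing to prove if $I$ is bounded. Otherwise let $N\in I$ be large. By \eqref{eq:low}, Step 2 applies. Combining \eqref{eq:jump} with \eqref{eq:count} gives
\begin{equation*}
|I\cap[1,N]|\le20\log N+\frac{\ell\,u(N)}{c_0\sqrt{L/N}}\le20\log N+\frac{\ell M}{c_0\sqrt L}\,N .
\end{equation*}
For a general large $N$, the left side is the supremum of $|I\cap[1,N']|$ over dependent levels $N'\le N$. The final bound is increasing in $N$, so it remains valid. Since $L$ is arbitrary, $I$ has density zero. This proves the first assertion. The second follows from Fatou's lemma along a sequence of levels with $\overline\lambda_n\to0$.

Finally, suppose that $X(0)$ has a Weibull tail with shape $\gamma$ and that $I$ is unbounded. Then \eqref{eq:low} forces $\gamma\ge2$ and $u(N)\le M\sqrt N$ for all large $N$. Step 2 with $N=2n$ gives $u(n+\ell)-u(n)\ge c_0\sqrt{L/(2n)}$ for all large $n\in I$. But the left side is $O(n^{-1/2})$, with a constant that does not depend on $L$. This is impossible for large $L$. Hence $I$ is bounded for every $\chi$, and $\overline\lambda_n\to0$.
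\end{proof}

A nondegenerate max-stable field that is continuous in probability has a tail correlation function that tends to $1$ as $h\to0$. By Theorem~\ref{th:3d}, the wind speed field is not in the domain of attraction of any such field, even in the sense of finite-dimensional distributions. In particular, the functional domain of attraction condition that leads to the Pareto processes of \citet{FdH14} fails.

Some condition on the forcing is necessary. Take $f=0$ and only the two fields $g_1=(\cos s_3,\sin s_3,0)$ and $g_2=(-\sin s_3,\cos s_3,0)$. The nonlinear term vanishes on their span. So $v=\xi_1g_1+\xi_2g_2$ is a stationary flow for suitable independent Ornstein--Uhlenbeck processes $\xi_1,\xi_2$. Its speed $(\xi_1^2+\xi_2^2)^{1/2}$ is the same at all sites, and $\lambda_n(h)=1$ for all $n$ and $h$.

\subsection{Maxima over periods and regions}

Wind gust records usually consist of maxima over a period. A storm that passes two stations in succession can produce both daily maxima, so results on simultaneous values do not cover such data. For regular models we can treat them directly.

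\begin{theorem}[Joint tail decay of maxima]\label{th:2d}
Consider a regular model whose forcing separates any two distinct sites. Let $B_1,B_2$ be disjoint nonempty compact subsets of $(0,\infty)\times S$, and put $X_i=\max_{(t,s)\in B_i}|v(t,s)|$. For every $\kappa\in(0,1/4)$,
\begin{equation*}
\lambda_n(X_1,X_2)\le\exp(-n^\kappa)
\end{equation*}
for all levels outside a set $I$ with $|I\cap(0,N]|=O(N^{7/8+\kappa/2})$. In particular, $X_1$ and $X_2$ are asymptotically independent at almost all levels.
\end{theorem}

\begin{proof}
By compactness we can choose $\eta>0$ with three properties. All times in $B_1\cup B_2$ exceed $\eta$. A point of $B_1$ and a point of $B_2$ whose times differ by at most $\eta$ have sites at distance at least $\eta$. Every site is at distance at least $\eta$ from some other site. Let $\mathcal G$ and $c_0$ satisfy \eqref{eq:sep} for all pairs of sites at distance at least $\eta$. Let $\theta$ be as in Proposition~\ref{pr:2d}, valid for all $g\in\mathcal G$.

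Let $T$ bound the times in $B_1\cup B_2$. By Proposition~\ref{pr:2d}, the thresholds of $X_i$ satisfy $u_i(n)=O(\sqrt n)$. Moreover there is $M$ such that, for large $N$ and $U=M\sqrt N$,
\begin{equation*}
\pr\Bigl(\sup_{t\le T}\|v(t)\|_*>U\Bigr)\le e^{-5N}.
\end{equation*}
Put $\delta=\theta U^{-3/2}$, which is of order $N^{-3/4}$, and take $N$ so large that $\delta\le\eta$.

For each $i$, consider the triples $(t,s,\bm e)$ with $(t,s)\in B_i$ and $|\bm e|=1$. Cover this set by $O(1/\delta)$ nonempty compact subsets, called cells. We can arrange that on each cell $t$ varies by at most $\delta/2$, and each function $\bm e\cdot g(s)$, $g\in\mathcal G$, varies by at most $c_0$. For a cell $J$ put $Y_J=\max_J\bm e\cdot v(t,s)$. Then $X_i$ is the largest of the $Y_J$ over the cells of $B_i$.

Take a cell $J_1$ of $B_1$ and a cell $J_2$ of $B_2$. Suppose that the latest time $t_*$ in $J_1\cup J_2$ occurs in $J_2$; otherwise exchange the indices. Use the window $[t_0,t_*]$ with $t_0=t_*-\delta$. By \eqref{eq:sep} and the choice of $\eta$, there is $g\in\mathcal G$ with $\bm e\cdot g(s)\ge2c_0$ on $J_2$. If $J_1$ contains a time in the window, we can choose it so that also $\bm e\cdot g(s)\le-2c_0$ on $J_1$. Resample in this direction. Outside an event of probability $q=2e^{-5N}$, Proposition~\ref{pr:2d} gives
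\begin{equation*}
\Bigl|\frac{\bm e\cdot(v'-v)(t,s)}{\eps}-\frac{(t-t_0)_+}{\delta}\,\bm e\cdot g(s)\Bigr|\le c_0\,\frac{(t-t_0)_+}{\delta},\qquad t\le t_* .
\end{equation*}
So $\bm e\cdot(v'-v)/\eps$ is at most $0$ on $J_1$. It is at least $c_0/2$ on $J_2$, where $t-t_0\ge\delta/2$. These bounds pass to the maxima, whatever the sign of $\eps$. Hence Proposition~\ref{pr:res} applies to $(Y_{J_1},Y_{J_2})$ with $\sigma=c_0\sqrt\delta/2$, which is of order $N^{-3/8}$.

The same construction shows that $X_i$ has no atoms. Indeed, for any single cell $J$ it gives $Y_J'\neq Y_J$ outside an event of probability $q$. By conditional independence and Jensen's inequality, $\pr(Y_J=x)^2\le\pr(Y_J=Y_J'=x)\le q$. Summing over cells and letting $N\to\infty$ gives $\pr(X_i=x)=0$. Therefore $\pr(X_i\ge u_i(n))=e^{-n}$.

Now put $z=3N^{\kappa/2}$ and $\ell=4z^2$. Consider a level $n\in[N,2N]$ such that
\begin{equation}\label{eq:good}
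u_i(n+\ell)-u_i(n)<\sigma z,\qquad i=1,2 .
\end{equation}
For large $N$ we have $2q\le e^{-n-\ell}$ and $\Pb(2z)\ge e^{-3z^2}$. Since $Y_{J_i}\le X_i$, Proposition~\ref{pr:res} and \eqref{eq:excess} give
\begin{equation*}
\pr\bigl(Y_{J_1}\ge u_1(n),\,Y_{J_2}\ge u_2(n)\bigr)\le2e^{-n-z^2/2}+2e^{-n-\ell+3z^2}\le4e^{-n-z^2/2}.
\end{equation*}
There are $O(N^{3/2})$ pairs of cells. Thus $\lambda_n\le CN^{3/2}\exp(-4N^\kappa)\le\exp(-n^\kappa)$ for large $N$. By \eqref{eq:count}, the levels in $[N,2N]$ that violate \eqref{eq:good} have measure at most $C\ell\sqrt N/(\sigma z)=O(N^{7/8+\kappa/2})$. Summing over dyadic values of $N$ completes the proof.
\end{proof}

The choice $B_i=[1,2]\times\{s_i\}$ gives daily maxima at two stations. Other choices give maxima over two disjoint territories, or values at one station at two different times.

\section{Discussion and perspectives}

In randomly forced Navier--Stokes flows, the absence of asymptotic dependence follows from the energy balance and the presence of noise. This gives a mathematical basis to the physical premise of \citet{Opitz16} and to the conjecture of \citet{DS18}. The argument uses no Gaussian approximation of the velocity field. It also shows that margins carry information on the dependence class. For instance, the Weibull shape $1.72$ fitted by \citet{Opitz16} exceeds $1$. By Proposition~\ref{pr:static}, such a tail excludes asymptotic dependence as soon as the data contain an independent nondegenerate Gaussian component, however small.

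The results have limits. Both theorems allow an exceptional set of levels of density zero. We do not prove that the limit $\lambda$ exists, and we do not know whether exceptional levels occur for Navier--Stokes flows. In three dimensions we treat simultaneous speeds at almost every lag, while the remaining lags and maxima over time are open. The model has a periodic domain and additive forcing that is white in time, so it omits terrain, moisture and state-dependent forcing. The constants deteriorate as the noise weakens, and dependence may remain strong at the levels observed in practice.

A natural next question concerns the residual coefficient $\rho$ of \citet{LT96}. The rate in Theorem~\ref{th:2d} does not imply $\rho<1$, which would require $\lambda_n$ to decay exponentially in $n$. Deciding whether $\rho<1$ would tell whether Gaussian and Laplace random fields also have the right order of joint tail decay for turbulent winds.

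\begin{thebibliography}{99}

\bibitem[Aimino et~al.(2024)]{AFFT24}
Aimino, R., Freitas, A.C.M., Freitas, J.M., Todd, M., 2024. Multivariate extreme values for dynamical systems. arXiv:2406.14807.

\bibitem[Balkema and Nolde(2010)]{BN10}
Balkema, G., Nolde, N., 2010. Asymptotic independence for unimodal densities. Adv. Appl. Probab. 42, 411--432.

\bibitem[Davison et~al.(2012)]{DPR12}
Davison, A.C., Padoan, S.A., Ribatet, M., 2012. Statistical modeling of spatial extremes. Statist. Sci. 27, 161--186.

\bibitem[Dawkins and Stephenson(2018)]{DS18}
Dawkins, L.C., Stephenson, D.B., 2018. Quantification of extremal dependence in spatial natural hazard footprints: independence of windstorm gust speeds and its impact on aggregate losses. Nat. Hazards Earth Syst. Sci. 18, 2933--2949.

\bibitem[Debussche and Romito(2014)]{DR14}
Debussche, A., Romito, M., 2014. Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. Probab. Theory Related Fields 158, 575--596.

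\bibitem[Engelke et~al.(2015)]{EMKS15}
Engelke, S., Malinowski, A., Kabluchko, Z., Schlather, M., 2015. Estimation of H\"usler--Reiss distributions and Brown--Resnick processes. J. R. Stat. Soc. B 77, 239--265.

\bibitem[Engelke et~al.(2019)]{EOW19}
Engelke, S., Opitz, T., Wadsworth, J., 2019. Extremal dependence of random scale constructions. Extremes 22, 623--666.

\bibitem[Ferreira and de~Haan(2014)]{FdH14}
Ferreira, A., de~Haan, L., 2014. The generalized Pareto process; with a view towards application and simulation. Bernoulli 20, 1717--1737.

\bibitem[Flandoli and Gatarek(1995)]{FG95}
Flandoli, F., Gatarek, D., 1995. Martingale and stationary solutions for stochastic Navier--Stokes equations. Probab. Theory Related Fields 102, 367--391.

\bibitem[Fournier and Printems(2010)]{FP10}
Fournier, N., Printems, J., 2010. Absolute continuity for some one-dimensional processes. Bernoulli 16, 343--360.

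\bibitem[Huser et~al.(2017)]{HOT17}
Huser, R., Opitz, T., Thibaud, E., 2017. Bridging asymptotic independence and dependence in spatial extremes using Gaussian scale mixtures. Spat. Stat. 21, 166--186.

\bibitem[Huser et~al.(2025)]{HOW25}
Huser, R., Opitz, T., Wadsworth, J.L., 2025. Modeling of spatial extremes in environmental data science: time to move away from max-stable processes. Environ. Data Sci. 4. arXiv:2401.17430.

\bibitem[Huser and Wadsworth(2019)]{HW19}
Huser, R., Wadsworth, J.L., 2019. Modeling spatial processes with unknown extremal dependence class. J. Amer. Statist. Assoc. 114, 434--444.

\bibitem[Koch et~al.(2009)]{KNSS09}
Koch, G., Nadirashvili, N., Seregin, G., \v{S}ver\'ak, V., 2009. Liouville theorems for the Navier--Stokes equations and applications. Acta Math. 203, 83--105.

\bibitem[Krupskii et~al.(2018)]{KHG18}
Krupskii, P., Huser, R., Genton, M.G., 2018. Factor copula models for replicated spatial data. J. Amer. Statist. Assoc. 113, 467--479.

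\bibitem[Kuksin and Shirikyan(2012)]{KS12}
Kuksin, S., Shirikyan, A., 2012. Mathematics of Two-Dimensional Turbulence. Cambridge University Press.

\bibitem[Ledford and Tawn(1996)]{LT96}
Ledford, A.W., Tawn, J.A., 1996. Statistics for near independence in multivariate extreme values. Biometrika 83, 169--187.

\bibitem[Oesting et~al.(2017)]{OSF17}
Oesting, M., Schlather, M., Friederichs, P., 2017. Statistical post-processing of forecasts for extremes using bivariate Brown--Resnick processes with an application to wind gusts. Extremes 20, 309--332.

\bibitem[Opitz(2016)]{Opitz16}
Opitz, T., 2016. Modeling asymptotically independent spatial extremes based on Laplace random fields. Spat. Stat. 16, 1--18.

\bibitem[Sibuya(1960)]{Sibuya60}
Sibuya, M., 1960. Bivariate extreme statistics, I. Ann. Inst. Statist. Math. 11, 195--210.

\bibitem[Vasseur(2010)]{Vasseur10}
Vasseur, A., 2010. Higher derivatives estimate for the 3D Navier--Stokes equation. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27, 1189--1204.

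\bibitem[Wadsworth and Tawn(2022)]{WT22}
Wadsworth, J.L., Tawn, J.A., 2022. Higher-dimensional spatial extremes via single-site conditioning. Spat. Stat. 51, 100677.

\bibitem[Zhang et~al.(2023)]{ZBEH23}
Zhang, Z., Bolin, D., Engelke, S., Huser, R., 2023. Extremal dependence of moving average processes driven by exponential-tailed L\'evy noise. arXiv:2307.15796.

\end{thebibliography}

\end{document}
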